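\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\mathbf{e}}
\begin{document}

\begin{center}
{\Large\bf Self-Accelerating Universe in General Relativity with Torsion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Einstein-Cartan gravity minimally coupled to one classical Rarita-Schwinger field of mass $m$ is studied in the first order formalism.
We find an exact de Sitter solution with $H^2=12m^2/17$, which needs no cosmological constant, potential or averaging of spin.
Its spin density is locked to the mass and is not diluted by the expansion.
This proves, for spin 3/2, the conjecture of Watanabe and Hayashi that the spin correction can accelerate the universe, and the acceleration lasts forever.
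The solution is extended in closed form to include a perfect fluid, which gives a transition from deceleration to acceleration.
We prove that it attracts all nearby parity-symmetric Bianchi I solutions, with no rotational symmetry assumed.
A parity-odd perturbation grows, and its exponent is computed exactly.
\end{abstract}

\section{Introduction}

When the vierbein and the spin connection are varied independently, the spin of matter becomes a source of torsion \cite{hehl}.
Eliminating the torsion adds terms quadratic in the spin density to the Einstein equation, and these terms may be repulsive.

For a spinning fluid, the repulsion was shown to avert the initial singularity \cite{trautman} and to produce a stage of accelerated expansion \cite{gasperini,poplawski}.
This stage is short, because the square of the spin density falls as the sixth power of the scale factor.
Recently, Izaurieta, Lepe and Quinzacara \cite{ilq} bounded it by $\frac13\ln4\simeq0.46$ e-folds for equations of state between dust and stiff matter.

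Sustained acceleration has been obtained by enlarging the theory.
One may use a spinor potential \cite{watanabe,mzk}, a non-standard spinor Lagrangian \cite{bb,mnp}, propagating torsion \cite{nrr}, or a scalar with a potential and a Gauss-Bonnet coupling \cite{ilq}.
In supergravity, the quartic gravitino terms can cause a quantum bounce \cite{ds}.
They also lead to inflation at one loop, where the vacuum energy is supplied by supersymmetry breaking \cite{em}.

Watanabe and Hayashi \cite{wh} kept the minimal theory and calculated the spin correction for the Dirac and Rarita-Schwinger fields.
They conjectured that it can accelerate the universe.
For spin 3/2 their criterion is an inequality among bilinears of the field.
They did not show that any solution of the coupled equations, with their constraints, satisfies it.

In this paper we solve those equations for the Lagrangian of Ref.~\cite{wh} and find de Sitter space, with a Hubble rate fixed by the mass.
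To our knowledge, this is the first solution in which the spin of a minimally coupled field sustains acceleration for an unlimited number of e-folds without a potential or vacuum energy.
The dilution is avoided because the conserved charge of a vector-spinor is indefinite, so that it can vanish while the spin density does not.
A constraint then fixes an effective cosmological constant of order $m^2$, in analogy with the self-accelerating branch of massive gravity \cite{glm}.

Section 2 reduces the action for homogeneous fields and gives the field equations and conservation laws.
In section 3 we construct the solutions and examine their stability.
Section 4 contains the conclusions.

\section{Vierbein formalism}

\subsection{First order Lagrangian}

The Lagrangian of Ref.~\cite{wh}, divided by the volume element, is
\begin{equation}
-\frac{R}{16\pi G}
-\frac12\epsilon^{\mu\nu\rho\sigma}\left[\bar\psi_\mu\gamma_5\gamma_\nu D_\rho\psi_\sigma-(\overline{D_\rho\psi_\mu})\gamma_5\gamma_\nu\psi_\sigma\right]
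-im\bar\psi_\mu\sigma^{\mu\nu}\psi_\nu .
\label{orig}
\end{equation}
Here $\psi_\mu$ is a Dirac vector-spinor and $D$ contains the independent spin connection.
We treat $\psi_\mu$ as a classical field with commuting complex components, and set $8\pi G=1$.

It is convenient to use two-component forms, as in chiral formulations of supergravity \cite{jacobson}.
With the Pauli matrices $\sigma_i$, put
\[
\be=e^i\sigma_i,\qquad e=e^0+\be,\qquad \bar e=e^0-\be .
\]
The spin connection is $A=\frac12A^i\sigma_i$, where the $A^i$ are complex one-forms, and $F=dA+AA$.
Wedge products are understood.
The field $\psi_\mu dx^\mu$ splits into two Weyl one-forms, with $D\psi_R=d\psi_R+A\psi_R$ and $D\psi_L=d\psi_L-A^\dagger\psi_L$.
Eq.~(\ref{orig}) then becomes the four-form
\begin{equation}
\mathfrak L=\re\left[\frac i2\tr(e\bar eF)+\psi_R^\dagger\bar eD\psi_R-\psi_L^\dagger eD\psi_L-im\,\psi_L^\dagger e\bar e\psi_R\right].
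\label{L4}
\end{equation}

The signs of the matter terms depend on conventions but have no effect.
The change $\psi_L\to-\psi_L$ reverses the mass term alone, and $(\psi_R,\psi_L)\to(i\sigma_2\psi_L^*,i\sigma_2\psi_R^*)$ reverses the kinetic terms alone.
We take $m>0$.

\subsection{Homogeneous fields}

Let all components depend on $t$ only.
Their field equations are then exactly those of the Lagrangian with spatial derivatives omitted.

The replacement $e\leftrightarrow\bar e$, $A\to-A^\dagger$, $\psi_R\leftrightarrow\psi_L$ changes the sign of $\mathfrak L$.
Combined with $x^i\to-x^i$ it is a symmetry of the action, which we call parity.
The general parity-symmetric homogeneous configuration is
\begin{equation}
e^0=Ndt,\quad e^i=E_{ij}dx^j,\quad A^i=k^i+iC^idt,\quad
\psi_R=p\,dt+\chi,\quad \psi_L=p\,dt-\chi .
\label{hom}
\end{equation}
Here $k^i=k_{ij}e^j$ and $C^i$ are real, $\chi=\chi_je^j$, and $p$ and $\chi_j$ are two-component spinors.
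The parity-odd field equations vanish identically on such fields.
Hence every stationary point of the action within (\ref{hom}) solves the full equations \cite{palais}.

Define
\begin{equation}
V=\det E>0,\qquad \lambda=\sigma_j\chi_j,\qquad q=\chi_j^\dagger\chi_j-\lambda^\dagger\lambda .
\end{equation}
We substitute (\ref{hom}) into (\ref{L4}), using
\[
e\bar e=-2Ndt\,\be-\be^2,\qquad \be^2=i\epsilon_{ijl}e^ie^j\sigma_l,\qquad i\chi^\dagger\be\chi=qVd^3x .
\]
The two kinetic terms contribute equally, and $\chi^\dagger k^i\sigma_i\chi$ drops out because it is imaginary.
The coefficient of $dt$ is
\begin{align}
L\,d^3x={}&\tfrac12\epsilon_{ijl}e^ie^j\nabla k^l-2\re(\chi^\dagger\be\nabla\chi)
+2\im\left[p^\dagger\epsilon_{ijl}e^i(k^j-ime^j)\sigma_l\chi\right]\nonumber\\
&+N\left[\tfrac12\epsilon_{ijl}e^ik^jk^l+2im\chi^\dagger\be\chi-\rho(V)Vd^3x\right],
\label{L1}
\end{align}
where $\nabla k^l=\dot k^l-\epsilon_{lij}C^ik^j$ and $\nabla\chi=\dot\chi+\frac i2C^i\sigma_i\chi$.
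Dots on forms act on their coordinate components.
We have added a comoving spinless perfect fluid, with density $\rho(V)$ and pressure $P=-d(V\rho)/dV$.
The theory (\ref{orig}) is the case $\rho=0$.

\subsection{Field equations and conservation laws}

The multipliers $C^i$, $p$ and $N$ impose the constraints
\begin{align}
k_{[ij]}&=-\im\chi_i^\dagger\chi_j ,\label{G}\\
(\tr k-2im)\lambda&=k_{jl}\sigma_l\chi_j ,\label{Phi}\\
\tfrac12\left[(\tr k)^2-k_{ij}k_{ji}\right]+2mq&=\rho .\label{Ham}
\end{align}
In the gauge $N=1$, $C^i=0$, the variations of $k^l$, $\chi$ and $e^l$ give
\begin{gather}
\dot e^l=k^l+2\im(p^\dagger\sigma_l\chi),\label{edot}\\
2\be\dot\chi+\dot\be\chi=2im\,\be\chi+i\epsilon_{ijl}e^i(k^j+ime^j)\sigma_lp,\label{chidot}\\
\epsilon_{lij}\left(e^i\dot k^j+\tfrac12k^ik^j+\tfrac12Pe^ie^j\right)
+2\re(\chi^\dagger\sigma_l\dot\chi)-2im\chi^\dagger\sigma_l\chi\nonumber\\
{}+2\im\left[p^\dagger\epsilon_{lij}(k^i-2ime^i)\sigma_j\chi\right]=0 .\label{kdot}
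\end{gather}
Eqs.~(\ref{G}) and (\ref{edot}) are Cartan's equation for the torsion.
Eqs.~(\ref{Phi}) and (\ref{chidot}) are the Rarita-Schwinger equation, and Eqs.~(\ref{Ham}) and (\ref{kdot}) are the Einstein equation.

The Lagrangian (\ref{L1}) is invariant under a constant phase change of $(p,\chi)$ and under $SL(3,\mathbf R)$ acting on the $dx^j$.
By Noether's theorem,
\begin{equation}
Vq\quad\text{and}\quad VE^{-1}ME\quad\text{are constant},
\label{cons}
\end{equation}
where $M$ is the traceless matrix
\begin{equation}
M_{ij}=k_{ij}-\tfrac13\delta_{ij}\tr k+2\im\left[(\sigma_i\lambda-\chi_i)^\dagger\chi_j\right].
\label{M}
\end{equation}
Such homogeneous charges were used for the Einstein-Dirac system by Henneaux \cite{henneaux}.

The conservation of $VE^{-1}ME$ can replace Eq.~(\ref{kdot}).
To see this, suppose that Eqs.~(\ref{G})--(\ref{chidot}) hold, so that $\delta L=V\tr(\mathcal E\,\delta E\,E^{-1})$ up to a time derivative, for some matrix $\mathcal E$.
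If $VE^{-1}ME$ is constant, the Noether identity for $SL(3,\mathbf R)$ says that the traceless part of $\mathcal E$ vanishes.
Invariance under reparametrization of $t$ gives $\tr(\mathcal E\dot EE^{-1})=0$.
Thus $\mathcal E=0$ whenever $\dot V\neq0$.

Note that for $\lambda=0$, Eq.~(\ref{cons}) gives $\chi_j^\dagger\chi_j\propto1/V$, which is the usual dilution of spin.
For $\lambda\ne0$ the form $q$ is indefinite, and this conclusion no longer follows.

\section{Accelerated expansion with torsion}

\subsection{Exact solutions}

We first consider a field of spin projection $\frac12$ along the third axis.
Let
\begin{gather}
e^3=a\,dx^3,\qquad n\equiv e^1+ie^2=b\,{\rm e}^{i\vartheta}(dx^1+i\,dx^2),\nonumber\\
k^1+ik^2=(h+ir)n,\qquad k^3=\ell e^3,\qquad
\chi=W\binom{\xi e^3}{n},\qquad p=W\binom{u}{0},
\label{ansatz}
\end{gather}
where $W\ne0$, $\xi$ and $u=u_1+iu_2$ are complex and the other functions are real.
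Then $\lambda=W(\xi+2,0)^T$, and the constraints become
\begin{equation}
r=|W|^2,\qquad h+\ell-i(r+2m)+(h-im)\xi=0,\qquad h^2+2h\ell+r^2+2mq=\rho .
\label{axc}
\end{equation}
The charges are determined by
\begin{equation}
q=-2r(1+2\re\xi),\qquad M_{33}-M_{11}=\ell-h+6r\im\xi,\qquad M_{12}=-M_{21}=-q/2 ,
\end{equation}
with $M_{11}=M_{22}$ and the other off-diagonal entries zero.

We look for solutions with $q=0$ and $M=0$.
The first condition gives $\xi=-\frac12+iz$ with $z$ real.
The complex constraint and $M=0$ then read
\begin{equation}
\ell=-\tfrac12h-mz,\qquad hz=r+\tfrac32m,\qquad h-\ell=6rz .
\label{three}
\end{equation}
The first two relations imply $h^2+2h\ell=-m(2r+3m)$.
The last constraint therefore contains only the spin density $r$:
\begin{equation}
r^2-2mr-3m^2=\rho .
\label{lock}
\end{equation}
For $\rho>-4m^2$ these equations are solved by
\begin{equation}
r=m+\sqrt{4m^2+\rho},\qquad B\equiv6r-m,\qquad z=\sqrt{\frac{3(2r+3m)}{4B}},\qquad h=\frac23Bz .
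\label{alg}
\end{equation}

Now we turn to the evolution equations, writing $H_a=\dot a/a$ and $H_b=\dot b/b$.
Eq.~(\ref{edot}) gives
\begin{equation}
H_a=\ell+r(2zu_1+u_2),\qquad H_b=h-2ru_2,\qquad \dot\vartheta=r(1-2u_1).
\label{rates}
\end{equation}
The upper and lower components of Eq.~(\ref{chidot}) are multiples of $\bar nn$ and $e^3n$.
With $Z=2\dot W/W+i\dot\vartheta-2im$, they are
\begin{align}
Z+3H_b&=(h+im)u,\label{up}\\
2\dot\xi+Z(\xi+1)+(2H_a+H_b)\xi+H_a+2H_b+i\dot\vartheta&=(h+\ell+ir+2im)u .\label{low}
\end{align}
Since $\bar\xi=-(\xi+1)$, the conjugate of the complex constraint is $(h+im)(\xi+1)=h+\ell+ir+2im$.
Hence $u$ cancels when $Z$ is eliminated from Eq.~(\ref{low}).
Together with the real part of Eq.~(\ref{up}), this leaves
\begin{equation}
2\dot z+2z(H_a-H_b)+\dot\vartheta=0,\qquad \frac{\dot r}{r}+3H_b=hu_1-mu_2 .
\label{two}
\end{equation}

Eqs.~(\ref{rates}) and (\ref{two}) are linear in $u_1$ and $u_2$.
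Using $\dot z/z=\dot r/(2r+3m)-3\dot r/B$, one checks that they are satisfied by
\begin{gather}
u_1=\frac12+\frac{\dot r}{2rh},\qquad u_2=\frac53z+\frac{\dot r}{2rB},\qquad \dot\vartheta=-\frac{\dot r}{h},\nonumber\\
H_a=\bar H+\frac{2\dot r}{B},\qquad H_b=\bar H-\frac{\dot r}{B},\qquad \bar H=\frac23(r-m)z .
\label{sol}
\end{gather}
The imaginary part of Eq.~(\ref{up}) gives the phase $\varphi$ of $W$ by a quadrature:
\[
2\dot\varphi=2m-\dot\vartheta+hu_2+mu_1 .
\]
Finally, $M=0$ and $\dot V/V=3\bar H>0$, so Eq.~(\ref{kdot}) holds by section 2.3.

We have obtained the following result.
\emph{For every smooth $\rho(V)>-4m^2$, the full field equations have an exact expanding solution with}
\begin{equation}
3\bar H^2=(\rho+4m^2)\,\frac{2r+3m}{6r-m},\qquad
a=V^{1/3}B^{1/3},\qquad b=V^{1/3}B^{-1/6},
\label{friedmann}
\end{equation}
\emph{where $\bar H=\dot V/3V$, and $r$ and $B$ are given by Eq.~(\ref{alg}).}
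Constant factors in $a$ and $b$ can be absorbed in the coordinates.

Setting $\rho=0$ gives $r=3m$, and the two scale factors become proportional.
\emph{Thus the theory (\ref{orig}) has the de Sitter solution}
\begin{gather}
ds^2=dt^2-{\rm e}^{2Ht}d\mathbf x^2,\qquad H^2=\frac{12}{17}m^2,\label{dS}\\
\psi_{R,L}=\sqrt{3m}\;{\rm e}^{5imt}
\begin{pmatrix}\left(\frac12+\frac{5iH}{4m}\right)dt\pm\left(-\frac12+\frac{3iH}{4m}\right)e^3\\[2pt] \pm(e^1+ie^2)\end{pmatrix},\\
A^1=\tfrac{17}2He^1-3me^2,\qquad A^2=\tfrac{17}2He^2+3me^1,\qquad A^3=-5He^3 ,
\end{gather}
\emph{where $e^i={\rm e}^{Ht}dx^i$ and the upper sign refers to $\psi_R$.}

The torsion-free connection would be $A^i=He^i$, so the torsion has constant nonzero components in this frame.
Restoring $G$ multiplies $\psi$ by $(8\pi G)^{-1/2}$ and leaves $H$ unchanged.
As a direct check, the $l=3$ component of Eq.~(\ref{kdot}) is
\[
(2Hh+h^2)+r^2+4r(\dot\varphi-m)-4r\left[hu_2+(r+2m)u_1\right]=(63+9+48-120)m^2=0 .
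\]

Eq.~(\ref{friedmann}) has two further consequences.
For dust or radiation it gives $3\bar H^2\simeq\rho/3$ at small $V$ and $\bar H\to H$ at large $V$.
The universe then starts from a singularity, decelerates, and finally accelerates forever while becoming isotropic.
For a constant $\rho=\Lambda$ it gives de Sitter space whenever $\Lambda>-4m^2$, so the spin can even overcome a negative cosmological constant.

The solution (\ref{dS}) does not obey the irreducibility condition $\gamma^a\psi_a=0$ that was tentatively imposed in Ref.~\cite{wh}.
Its $\gamma$-trace is formed from $p\pm\lambda$, which do not vanish.

\subsection{Stability among parity-symmetric universes}

Let us now allow arbitrary fields of the form (\ref{hom}), and a finite mixture of fluids,
\[
\rho=\sum_j\rho_jV^{-1-w_j},\qquad \rho_j\ge0,\quad w_j>-1 .
\]
The argument is in the spirit of the energy-momentum method \cite{slm}.
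We show that $M$, $q$ and $\rho$ control the distance from the de Sitter solution, and then let the expansion dilute them.

The constraints involve $\rho$ and the 21 real variables $y=(k_{ij},\chi_j)$.
Near the de Sitter values $\lambda\neq0$, so a unique $SU(2)$ rotation of the frame makes $\lambda$ a positive multiple of $(1,0)^T$.
In this frame there are 18 variables, and
\begin{equation}
\chi=\binom{Xe^3+\alpha n+\beta\bar n}{Wn+\gamma\bar n+2\beta e^3},\qquad X+2W>0 .
\label{slice}
\end{equation}
The de Sitter solution is a single point $y_*$, with $\alpha=\beta=\gamma=0$ and $X=\xi W$, because its phase is removed by a rotation about the third axis.
Put
\[
\Delta=|y-y_*|,\qquad \mu=|M|+|q|+\rho .
\]

Substituting (\ref{slice}) into $q$ and (\ref{M}), and using Eq.~(\ref{G}), we have
\begin{align*}
q&=2|\alpha|^2+6|\beta|^2+2|\gamma|^2-2|W|^2-4\re\bar XW,\\
M_{[12]}&=-3|\alpha|^2+3|\beta|^2+3|\gamma|^2+|W|^2+2\re\bar XW .
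\end{align*}
This gives the exact identity
\begin{equation}
M_{[12]}+\tfrac12q=4|\gamma|^2+6|\beta|^2-2|\alpha|^2 .
\label{ident}
\end{equation}

Next, consider sixteen real functions of $y$: the eight constraint expressions, $q$, and the seven components of $M$ other than $M_{[12]}$.
We claim that these, together with $\gamma$, are coordinates near $y_*$.
The point $y_*$ is fixed by a rotation about the third axis combined with a phase change.
The linearization therefore splits into blocks of weight 0, 1 and 2.

In weight 0 there are six variables, $h$, $\ell$, $k_{[12]}$, $r=|W|^2$ and the complex $\xi$.
The six equations are those solved in section 3.1.
Eq.~(\ref{G}) fixes $k_{[12]}$, and $q$ fixes $\re\xi$.
The complex constraint fixes $\ell$ and $z$, since $h\ne0$.
The remaining two are Eq.~(\ref{lock}) and $3h^2=(2r+3m)(6r-m)$, whose roots are simple.
This block is invertible.

In weight 1 the variables are $\bar\alpha$, $\beta$, $\kappa_1=k_{31}+ik_{32}$ and $\kappa_2=k_{13}+ik_{23}$.
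The linearizations of $M_{31}+iM_{32}=0$, $M_{13}+iM_{23}=0$, Eq.~(\ref{G}) and the lower component of Eq.~(\ref{Phi}) are, respectively,
\begin{align*}
\kappa_1&=2i\left[4\bar W\beta-2W\bar\alpha\right],&
\kappa_2&=2i\left[(3\bar X+2\bar W)\beta-X\bar\alpha\right],\\
\kappa_1-\kappa_2&=2i\left[(\bar X-2\bar W)\beta-X\bar\alpha\right],&
0&=X\kappa_1-W\kappa_2+2(h-\ell-ir)\beta .
\end{align*}
The first three give $(X-W)\bar\alpha=2(\bar X-\bar W)\beta$, and so $|\alpha|=2|\beta|$.
With $h-\ell=6rz$, the fourth gives $r(\xi-3)\beta=XW\bar\alpha$.
A nonzero solution would require $|\xi-3|=2|\xi|$, that is, $z^2=15/4$.
Since $z^2=27/68$ at $y_*$, this block is also invertible.

In weight 2 the variables are $\gamma$ and $k_{11}-k_{22}+2ik_{(12)}$.
The corresponding component of $M$ determines the latter once $\gamma$ is given.
The claim follows from the inverse function theorem.

Let $K$ denote constants independent of the data.
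For data satisfying the constraints near $y_*$, the claim gives $\Delta\le K(\mu+|\gamma|)$.
The weight 1 block gives $|\alpha|\le K(\mu+\Delta^2)$.
Eq.~(\ref{ident}) then implies $\Delta^2\le K(\mu+\Delta^4)$.
Hence, when $\Delta$ and $\rho$ are small,
\begin{equation}
\Delta^2\le K\mu .
\label{est}
\end{equation}

We must also show that the multiplier $p$ is determined and stays regular.
The kinetic part of (\ref{L1}) defines a symplectic form on the space of $(E,y)$.
It is nondegenerate because it pairs $\delta k$ with $\delta e$, and because $q$ is a nondegenerate form in $\chi$.
The evolution is the Hamiltonian flow of the constraints weighted by $(N,C^i,p)$, and this flow must preserve the constraints.
The $C^i$ only rotate the frame and impose no condition.

At $y_*$, with $\rho=0$, let $Y$ be the vector generated by any admissible multipliers.
It is tangent to the constraint surface and symplectically orthogonal to that surface.
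By Eq.~(\ref{cons}) it also annihilates $M$ and $q$, as these vanish at $y_*$.
After subtracting a frame rotation and a multiple of the de Sitter flow, we may assume that $Y$ preserves $V$ and the form (\ref{slice}).
By the claim, $Y$ is then the sum of a change $\delta\gamma$ at fixed $E$ and a change $\delta E=SE$ at fixed $y$, with $\tr S=0$.

The symplectic product of $Y$ with another change $\delta\gamma'$ is a nonzero multiple of $\im(\delta\bar\gamma\,\delta\gamma')$.
Hence $\delta\gamma=0$.
Its product with a general tangent vector is then $\pm V\tr(S\,\delta M)$.
The traceless matrix $\delta M$ is arbitrary, by the claim and by $\delta M_{[12]}=-\delta q/2$.
Hence $S=0$.

The constraints have independent differentials, so the admissible $(N,p)$ at $y_*$ are only the multiples of the de Sitter values.
The antisymmetric $5\times5$ matrix of Poisson brackets of (\ref{Phi}) and (\ref{Ham}) thus has a one-dimensional kernel, on which $N\neq0$.
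It follows that its $4\times4$ block belonging to (\ref{Phi}) is invertible, and it remains so near $y_*$.
For $N=1$, preservation of (\ref{Phi}) therefore determines $p$ as a smooth function of $y$, $\rho$ and $P$.
Preservation of (\ref{Ham}) follows by antisymmetry.
The field equations are consequently a smooth system of ordinary differential equations on the constraint surface.

Now Eq.~(\ref{edot}) shows that the symmetric part of $\dot EE^{-1}$ is $H\delta_{ij}+O(\Delta+\rho)$.
By Eq.~(\ref{cons}), the time derivative of $VM$ is its commutator with $\dot EE^{-1}$.
Only the traceless symmetric part of $\dot EE^{-1}$ can change the Euclidean norm $|VM|$.
Choose $\nu>0$ smaller than $3H$ and than every $3(1+w_j)H$.
There is then a $\delta_0>0$ such that, as long as $\Delta+\rho\le\delta_0$,
\begin{equation}
\mu(t)\le\mu(0)\,{\rm e}^{-\nu t},\qquad
\Delta+\rho\le K\sqrt{\mu(0)}\;{\rm e}^{-\nu t/2},
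\label{decay}
\end{equation}
where the second inequality uses Eq.~(\ref{est}).

If $\Delta+\rho$ is initially small enough, the right side of the second inequality is below $\delta_0/2$, so the bound $\delta_0$ is never reached.
Then $y$ stays in a compact set and $E$ obeys a linear equation with bounded coefficients.
The solution therefore exists for all $t\geq0$.
The deviation of the expansion rates from $H$ is integrable in time, which implies that ${\rm e}^{-2Ht}E^TE$ has a positive definite limit.

\emph{Thus all parity-symmetric Bianchi I data that satisfy the constraints and have small $\Delta+\rho$ evolve into a universe that expands forever and tends exponentially to the de Sitter solution (\ref{dS}).}
The convergence is understood up to a frame rotation and a linear change of the spatial coordinates.

\subsection{A parity-odd perturbation}

The assumption of parity cannot be dropped from the last statement.
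To show this, we set $\rho=0$ and $m=1$, and add to (\ref{dS}) the axisymmetric odd perturbation
\begin{gather*}
\delta\psi_{R,L}=W\binom{\pm v\,dt+xe^3}{wn},\qquad
\delta A^1\pm i\,\delta A^2=(is\mp\eta)(e^1\pm ie^2),\\
\delta A^3=c_0\,dt+ic_3e^3 .
\end{gather*}
Here $v$, $x$, $w$ are complex and $s$, $\eta$, $c_0$, $c_3$ are real functions of $t$.
The odd axisymmetric components of the vierbein are removed by a boost and a time-dependent shift of $x^3$.

With $j=6(\bar\xi w+\bar x)$, the quadratic part of Eq.~(\ref{L4}) is
\begin{align}
\frac{L_2}{V}={}&-s^2-\eta^2+2s\re j+2\eta\im j+2c_0(\eta-\im j)-2c_3(s-6\re w)\nonumber\\
&-12\eta\im(\bar ux)+72\left(2\re\bar xw+|w|^2\right)
+12\im\left(2\bar x\dot w+\bar w\dot w+3H\bar xw\right)\nonumber\\
&+12\im\left\{\bar v\left[(h+\ell-i)w+(h+i)x-\eta\xi\right]\right\}.
\end{align}
Let $\zeta=3H/2$, so that $\zeta^2=27/17$.
The background values are
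\[
h=\tfrac{17}3\zeta,\qquad h+\ell=\tfrac73\zeta,\qquad \xi=-\tfrac12+\tfrac i2\zeta,\qquad u=\tfrac12+\tfrac{5i}6\zeta .
\]
The constraints imposed by $c_0$, $c_3$ and $v$ are solved in terms of two real functions $f$ and $g$:
\begin{gather*}
s=6f,\qquad \eta=-6\zeta g,\\
w=f+\tfrac i3\zeta(41g-17f),\qquad x=f-\tfrac{99}{34}g+\tfrac i6\zeta(14f-35g).
\end{gather*}
Up to a total derivative, this leaves
\begin{equation}
L_2=3\,{\rm e}^{2\zeta t}\left[20\zeta(f\dot g-g\dot f)
+\zeta^2\left(\tfrac{340}{3}f^2-560fg+\tfrac{11156}{17}g^2\right)\right].
\end{equation}
Solutions proportional to ${\rm e}^{\Gamma t}$ exist when
\[
400(\Gamma+\zeta)^2=\zeta^2\left(280^2-\tfrac{340}3\cdot\tfrac{11156}{17}\right),
\]
that is,
\begin{equation}
\Gamma=\frac32H\left(-1\pm\sqrt{\frac{151}{15}}\right).
\end{equation}
One of the two modes therefore grows, with $\Gamma\simeq3.26H$.

\section{Conclusions}

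We have shown that the spin of a single minimally coupled Rarita-Schwinger field can accelerate the universe forever.
The constraints fix the spin density through Eq.~(\ref{lock}), and the resulting metric is exactly de Sitter, with $H^2=12m^2/17$.
This establishes the conjecture of Ref.~\cite{wh} for spin 3/2.
It also shows that the limit of $0.46$ e-folds \cite{ilq} belongs to the spinning fluid and does not extend to minimal Einstein-Cartan theory in general.

In the presence of ordinary matter we obtained the modified Friedmann equation (\ref{friedmann}), which joins a decelerating era to the de Sitter phase.
Among parity-symmetric Bianchi I universes, this phase is a nonlinear attractor.

Two limitations should be kept in mind.
First, the solution is a saddle when parity is broken.
The growing mode may provide an exit from inflation, but we have not determined its nonlinear fate.
Second, the results concern classical commuting fields, and the solution excites the $\gamma$-trace component, on which the charge form is negative.
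Interacting spin-3/2 fields are known to have difficulties with quantization and causality \cite{js,vz}.
We make no claim about inhomogeneous perturbations, a quantum realization, or an embedding in supergravity.
These questions must be settled before the solution can serve as a realistic model.

\end{document}
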